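\documentclass[pra,aps,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\vac}{\varnothing}

\begin{document}

\title{Exact stochastic method for quantum thermal correlations\\ in one-dimensional Bose gases at any repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a stochastic process along the spatial co-ordinate that reproduces the quantum thermal state of a continuous one-dimensional Bose gas exactly. The gas may have several tunnel-coupled components, any positive temperature, any chemical potentials, repulsive contact interactions of any finite strength, and a bounded external potential. We first prove that the worldlines of the atoms are governed by a transfer matrix with a bounded non-negative kernel. The associated Markov chain regenerates after distances with an exponential tail. We then show how to sample this chain without knowing any eigenfunction or eigenvalue of the transfer matrix. An independent, exactly distributed sample of length $L$ takes on average $O(L)$ operations on single-particle paths. A fixed correlation function, diagonal or not, is obtained to accuracy $\delta$ with $O(\delta^{-2})$ such operations, directly in the thermodynamic limit. The It\={o} method of Beck, Mazets and Schweigler is thereby carried beyond the classical-field approximation and freed from its ground-state problem.
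\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Ultracold atoms in tight waveguides realize one-dimensional (1D) Bose gases over the whole range of couplings, from the quasi-condensate to the Tonks-Girardeau regime~\cite{Cazalilla,Kinoshita}. Correlations of high order have been measured, also in non-integrable systems such as two tunnel-coupled gases~\cite{Schweigler}. To analyze such data, one would like to generate independent samples of the thermal state.

For weak interactions a convenient tool exists. Extending the Gaussian construction of Ref.~\cite{Stimming}, Beck, Mazets and Schweigler~\cite{BMS} turned the classical transfer matrix~\cite{Scalapino} into an It\={o} equation in the spatial co-ordinate $z$. Its solutions are thermal samples, obtained at a cost linear in their length. The method has two main restrictions. It replaces the field operators by classical fields, and so excludes quantum fluctuations and strong interactions. It also requires the ground state of the transfer operator, a function of all the field components.

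Several approaches go beyond classical fields. Quantum corrections to the classical transfer matrix can be computed in a semiclassical expansion~\cite{Bastianello}, which is limited to weak coupling and high temperature. The Bethe ansatz~\cite{YangYang} requires integrability. Stochastic-field methods~\cite{Carusotto} and path-integral Monte Carlo~\cite{Worm,DeRosi} treat the full quantum problem, but these works give no bound on the cost at arbitrary system size. For spin chains with bounded interactions there are approximate algorithms with proven quasi-linear cost~\cite{Kuwahara}, as well as decompositions of the thermal state into weakly entangled states that can be sampled efficiently~\cite{Bakshi,Pilatowsky}. For lattice bosons, the quantum Gibbs sampler of Ref.~\cite{Becker} comes with a gap bound that is exponentially small in the number of modes. Infinite-volume states of continuous gases have been constructed, without a sampling method, in Refs.~\cite{Suhov,Bellot}. We know of no exact sampler of linear cost for an interacting continuous quantum gas at arbitrary density and temperature.

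This paper removes both restrictions of Ref.~\cite{BMS} for repulsive gases. We set $\hbar$ and the atomic mass to one and consider $M$ components between hard walls at $z=0$ and $z=L$,
\begin{equation}
\hat H=\int_0^L dz\,\Big[\sum_a\Big(\tfrac12\,\partial_z\hat\psi_a^\dagger\,\partial_z\hat\psi_a+U_a(z)\,\hat\psi_a^\dagger\hat\psi_a\Big)
-\sum_{a,b}A_{ab}\,\hat\psi_a^\dagger\hat\psi_b
+\frac12\sum_{a,b}g_{ab}\,\hat\psi_a^\dagger\hat\psi_b^\dagger\hat\psi_b\hat\psi_a\Big].
\label{H}
\end{equation}
The matrices $A$ and $g$ are real and symmetric. The chemical potentials $A_{aa}$ are arbitrary, and the tunnel couplings obey $A_{ab}\ge0$ for $a\ne b$. We assume $0\le g_{ab}<\infty$, $g_{aa}>0$ and $0\le U_a(z)\le\bar U$. The state is $e^{-\beta\hat H}/{\cal Z}$, with $0<\beta<\infty$.

We prove three statements. Their constants depend on $\beta$, $A$, $g$ and $\bar U$, but not on $L$ or on the shape of the potential.
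\begin{enumerate}
\item[(A)] \emph{The worldlines of the thermal state are generated by a Markov chain along $z$. The chain starts afresh at every point of a fixed grid that no worldline touches, and the distance to the next such point has an exponential tail.}
\item[(B)] \emph{The worldlines in a box of length $L$, or in a window of length $L$ of the infinite system, can be sampled exactly with a mean number $O(L)$ of operations. No eigenfunction or eigenvalue is needed.}
\item[(C)] \emph{Every normally ordered equal-time correlation function, at fixed points away from the walls, is the ratio of the means of two bounded random variables. Both can be sampled exactly at mean cost $O(1)$, and accuracy $\delta$ costs $O(\delta^{-2})$ operations.}
\end{enumerate}
In (C) the constants also depend on the number and the spread of the points. An operation means drawing one random number or one free single-particle path, evaluating a single-particle weight, or evaluating the action of one path or pair of paths. Continuous Brownian paths are thus taken as primitives, as they are in an It\={o} equation.

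Several tools are borrowed. Cutting loops between two sets of points is the device behind the spatial Markov property of free loop ensembles~\cite{Werner}. The exchange of two replicas comes from disagreement percolation~\cite{vdBerg}. Exact sampling by a lazy subcritical recursion was developed by Anand and Jerrum~\cite{AnandJerrum}. Bernoulli factories have been used for classical gases~\cite{AGPP} and to split an atom off a Markov kernel~\cite{LDL}. These samplers assume mixing that is uniform in the boundary or initial state. We do not have such uniformity here, because any number of worldlines can cross a given point.

Section~\ref{wl} recalls the worldline formalism, and Section~\ref{tm} derives the transfer matrix. Statement (A) is proved in Section~\ref{proc}, and statements (B) and (C) in Section~\ref{samp}. Section~\ref{disc} treats two tunnel-coupled gases and interactions of finite range. Section~\ref{concl} concludes.

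\section{The worldline formalism}
\label{wl}

The kernel of $\exp[t(\frac12\partial_z^2+A)]$ is the total weight of a positive measure $W^t_{xa,yb}$ on paths from $(x,a)$ to $(y,b)$. The position performs a standard Brownian motion, and the component label jumps from $a$ to $b$ at rate $A_{ab}$. The path carries the weight
\begin{equation}
\exp\int_0^t dt'\sum_bA_{a(t')b}\le e^{\alpha t},\qquad \alpha=\max\Big(0,\ \max_a\sum_bA_{ab}\Big).
\label{alpha}
\end{equation}
We call such paths free. Components connected by a sequence of non-zero tunnel couplings form a \emph{class}. A path never leaves its class.

We wrap the paths around the cylinder on which the imaginary time $\tau$ is taken modulo $\beta$. At each $\tau$, a finite collection of paths has finitely many strands, with positions $x_j(\tau)$ and labels $a_j(\tau)$. Its action is $V+{\cal U}$, where
\begin{equation}
V=\int_0^\beta d\tau\sum_{j<j'}g_{a_ja_{j'}}\,\delta(x_j-x_{j'}),\qquad
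{\cal U}=\int_0^\beta d\tau\sum_jU_{a_j}(x_j).
\end{equation}
The integrals of the delta functions are Brownian local times, which are non-negative and almost surely finite. We write $V(s;s')$ for the mutual interaction of two collections $s$ and $s'$.

For a measure $\nu$ on paths, let $\Exp\,\nu=\sum_{k\ge0}\nu^{\otimes k}/k!$ be the corresponding measure on finite collections. The Feynman-Kac formula and the cycle decomposition of permutations give~\cite{Ginibre}
\begin{equation}
{\cal Z}=\int\Exp\,\nu(d\omega)\,e^{-V(\omega)-{\cal U}(\omega)},\qquad
\nu=\sum_{k\ge1}\frac1k\sum_a\int dx\,W^{k\beta}_{xa,xa},
\label{loops}
\end{equation}
where the loops stay inside the box. After normalization this is the worldline distribution. Its section at $\tau=0$ is distributed as a measurement of all atomic positions and components.

For an operator
\begin{equation}
\hat O=\hat\psi^\dagger_{a_1}(x_1)\cdots\hat\psi^\dagger_{a_l}(x_l)\,\hat\psi_{b_l}(y_l)\cdots\hat\psi_{b_1}(y_1)
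\label{O}
\end{equation}
one has $\langle\hat O\rangle={\cal Z}_O/{\cal Z}$~\cite{Ginibre}. Here ${\cal Z}_O$ is the integral (\ref{loops}) with $l$ additional open paths, which are included in the action. They join the points $(x_j,a_j)$ to the points $(y_j,b_j)$, and one sums over all pairings and over the durations $\beta,2\beta,\dots$. Products with unequal numbers of $\hat\psi$ and $\hat\psi^\dagger$ have zero mean.

\section{From the worldlines to the transfer matrix}
\label{tm}

\subsection{Cells and links}

Fix a length $d$ with $4\alpha d^2<\pi^2$, and let $L=(n+1)d$. We mark the \emph{grid points} $z_i=id$ and the \emph{midpoints} $z_i+d/2$. Cell $i$ is the interval $(z_i-d/2,z_i+d/2)$, for $1\le i\le n$. Link $i$ is the interval $(z_i,z_{i+1})$, for $0\le i\le n$. The grid only tells us where to cut the paths; no limit $d\to0$ is involved.

The weight of free paths confined to an interval of length $d$ decays as $\exp[(\alpha-\pi^2/2d^2)t]$. The loops confined to such an interval therefore have a finite total weight $\nu_0$.

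There are three kinds of loops. A \emph{link loop} touches no grid point; we denote the measure of those in link $i$ by $\nu^{(i)}$. A \emph{cell loop} touches a grid point but no midpoint; we denote the measure of those in a given cell by $\nu_{\rm c}$. All other loops are \emph{long}. We cut a long loop whenever it reaches a grid point for the first time after a midpoint, or a midpoint for the first time after a grid point. This gives an alternating sequence of two kinds of pieces.

A \emph{cell piece} $\zeta$ starts at a grid point and runs until it leaves the cell. We also record its \emph{entry side}, that is, the adjacent link from which the worldline came. Let $q(d\zeta)$ be the free measure of such a stopped path, summed over the entry side and the initial label and integrated over the starting time in $[0,\beta)$. Its total weight $|q|$ in one cell is finite.

A \emph{link piece} $\chi$ starts at a midpoint and runs until it leaves the link. Suppose that $\zeta$ exits into the link from which $\zeta'$ enters. Let ${\sf G}(\zeta,\zeta';d\chi)$ be the free measure of link pieces from the end of $\zeta$ to the start of $\zeta'$, taken as a density in the arrival time. In all other cases set ${\sf G}=0$. For end labels $a,b$ and a time lag $\tau\in[0,\beta)$, the total weight of ${\sf G}$ is
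\begin{equation}
G_{ab}(\tau)=\sum_{k\ge0}f(\tau+k\beta)\,\big[e^{(\tau+k\beta)A}\big]_{ab}.
\label{G}
\end{equation}
Here $f(t)$ is the probability density for a Brownian motion, started at the midpoint, to exit at time $t$ through a specified end. It is positive and bounded, and it decays as $e^{-\pi^2t/2d^2}$. Hence $G_{ab}\le\bar G$ for a finite constant $\bar G$, and $G_{ab}>0$ when $a$ and $b$ are in the same class.

The measure of the long loops is
\begin{equation}
\nu_{\rm long}=\sum_{p\ge1}\frac1p\prod_{j=1}^p q(d\zeta_j)\,{\sf G}(\zeta_j,\zeta_{j+1};d\chi_j),\qquad\zeta_{p+1}=\zeta_1,
\label{long}
\end{equation}
where each $\zeta_j$ ranges over all cells. To see this, note that the root of a loop in Eq.~(\ref{loops}) may be placed at any $\tau$, by cyclicity of the trace. After averaging over $\tau$, the root is an arbitrary space-time point and the prefactor is the inverse duration $1/(k\beta)$. Now cut the rooted loop, using the strong Markov property. The piece containing the root appears as two parts. Integration over the root joins them into one ordinary piece, weighted by its duration. If we number the pieces so that the root lies in $\zeta_1$ or $\chi_1$, we obtain Eq.~(\ref{long}) with $1/p$ replaced by the fraction of the duration spent in these two pieces. Averaging over the $p$ cyclic renumberings turns this fraction into $1/p$.

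By the cycle decomposition, $\Exp\,\nu_{\rm long}$ is therefore an integral over collections of cell pieces with the measure $\Exp\,q$, summed over all permutations that connect them. This sum factorizes over the links.

The \emph{state} $s_i$ of cell $i$ is the collection of its pieces and cell loops. It has the free measure $Q=\Exp(q+\nu_{\rm c})$. The state is empty, $s_i=\vac$, exactly when no worldline touches $z_i$. Different cells are disjoint, and so are different links. The contact interaction thus couples a link only to itself and to its two cells, and we find
\begin{equation}
{\cal Z}=\int\prod_{i=1}^nQ(ds_i)\,e^{-V(s_i)-{\cal U}(s_i)}\prod_{i=0}^nT_i(s_i,s_{i+1}),\qquad s_0=s_{n+1}=\vac,
\label{ZT}
\end{equation}
\begin{equation}
T_i(s,s')=\sum_{\cal P}\int\prod_j{\sf G}(\zeta_j,\zeta'_{{\cal P}(j)};d\chi_j)\;\Exp\,\nu^{(i)}(d\omega)\;e^{-V(\Gamma)-{\cal U}(\Gamma)-V(\Gamma;s\cup s')}.
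\label{T}
\end{equation}
Here $\zeta_j$ are the pieces of $s\cup s'$ that exit into the link, and $\zeta'_j$ are those that enter from it. The sum runs over the bijections ${\cal P}$ between these two sets, and $\Gamma=\{\chi_j\}\cup\omega$ is the content of the link. The factorization holds for the measures themselves, not only for their total weights.

\subsection{A bounded kernel}

Let $N_+(s)$ and $N_-(s)$ be the numbers of pieces of $s$ that exit to the right and to the left. Call $s$ \emph{balanced} if, for each class and each side, the number of entries equals the number of exits. A closed loop crosses each half of a cell equally often in the two directions. Only balanced states therefore contribute to Eq.~(\ref{ZT}).

Put $B=3\bar G$ and $w(k)=B^kk!$, and define
\begin{align}
m(ds)&={\cal N}^{-1}\,1_{\rm balanced}(s)\,w(N_-(s))\,w(N_+(s))\,e^{-V(s)}\,Q(ds),\label{m}\\
K_i(s,s')&=\frac{e^{-\nu_0-{\cal U}(s')}\,T_i(s,s')}{w(N_+(s))\,w(N_-(s'))}.\label{K}
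\end{align}
The constant ${\cal N}$ makes $m$ a probability measure; we prove below that it is finite. Equation~(\ref{ZT}) becomes
\begin{equation}
{\cal Z}={\cal N}^n\,e^{(n+1)\nu_0}\int\prod_{i=1}^nm(ds_i)\prod_{i=0}^nK_i(s_i,s_{i+1}).
\label{ZK}
\end{equation}

With $k=N_+(s)+N_-(s')$, dropping the action in Eq.~(\ref{T}) gives $T_i\le e^{\nu_0}k!\,\bar G^k$. It follows that $K_i\le(2/3)^k\le1$. Also $K_i\ge\underline K$, where $\underline K$ is the kernel for the constant potential $U_a=\bar U$.

If $s$ is balanced, its exits on either side can be joined to its own entries on that side, within each class. All the factors (\ref{G}) are then positive, and the action is almost surely finite. Finally, the term with an empty link gives $T_i(\vac,\vac)\ge1$. In summary,
\begin{equation}
\begin{gathered}
0\le\underline K\le K_i\le1,\qquad m_0\equiv m(\{\vac\})={\cal N}^{-1}>0,\qquad\underline K(\vac,\vac)\ge e^{-\nu_0},\\
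\underline K(s,\vac)>0\quad\text{and}\quad\underline K(\vac,s)>0\quad\text{for $m$-almost every }s.
\end{gathered}
\label{props}
\end{equation}

\subsection{The effect of the repulsion}

Let $I_k=\int q^{\otimes k}\,e^{-V}$ be the weight of $k$ interacting pieces in one cell. Since $N_-!\,N_+!\le(N_-+N_+)!$, we have ${\cal N}\le e^{\nu_0}\sum_kB^kI_k$, even without the balance condition. We now show that
\begin{equation}
\lim_{k\to\infty}I_k^{1/k}=0.
\label{super}
\end{equation}
This gives ${\cal N}<\infty$ for all chemical potentials.

Let $\Prob$ describe $k$ independent pieces with uniformly distributed entry side, initial label and starting time, and without the weight (\ref{alpha}). The duration $t_\zeta$ of a piece satisfies $\E e^{2\alpha t_\zeta}=1/\cos(d\sqrt\alpha)<\infty$. The Cauchy-Schwarz inequality and $e^{-2V}\le e^{-V}$ give
\begin{equation}
I_k\le(2M\beta)^k\,[\cos(d\sqrt\alpha)]^{-k/2}\,(\E e^{-V})^{1/2}.
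\label{CS}
\end{equation}

Call a piece \emph{active} from its start until it exits, changes its label, or reaches $\tau=\beta$, whichever happens first. The active durations $t_1,\dots,t_k$ are independent, identically distributed and positive. A pair is active while both pieces are active and have the same label. Let ${\cal L}$ be the sum of $\int d\tau\,\delta(x_i-x_j)$ over the active periods of all pairs. Then $V\ge g_0{\cal L}$, where $g_0=\min_ag_{aa}$.

Choose a length $\sigma$ such that $d/\sigma$ is an integer. Let $u(x)=(\sigma-|x|)^2/(4\sigma)$ for $|x|<\sigma$, and $u(x)=0$ otherwise. Then
\begin{equation}
0\le u\le\frac\sigma4,\qquad|u'|\le\frac12\,1_{|x|<\sigma},\qquad u''=-\delta(x)+\frac1{2\sigma}\,1_{|x|<\sigma}.
\end{equation}
Apply the It\={o}-Tanaka formula~\cite{RevuzYor} to $u(x_i-x_j)$ over the active period of each pair. The difference $x_i-x_j$ has quadratic variation $2\,d\tau$, so summing over the pairs gives
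\begin{equation}
{\cal L}\ge\frac D{2\sigma}+{\cal M}-\frac{k^2\sigma}8 .
\label{tanaka}
\end{equation}
Here $D$ is the total time that active pairs spend at distances below $\sigma$, and the last term bounds the boundary values of $u$. The martingale is ${\cal M}=\sum_i\int\sum_{j}u'(x_i-x_j)\,dx_i$, with $j$ running over the active partners of $i$. If $n_i\le k$ of these partners are closer than $\sigma$, its quadratic variation obeys
\[
[{\cal M}]\le\frac14\sum_i\int n_i^2\,d\tau\le\frac{kD}2 .
\]
Take $k$ so large that $\kappa=1/(k\sigma)\le g_0$. Then Eq.~(\ref{tanaka}) yields
\begin{equation}
e^{-V}\le e^{-\kappa{\cal L}}\le e^{-\kappa{\cal M}-\kappa^2[{\cal M}]/2}\,\exp\Big(\frac k8-\frac D{4k\sigma^2}\Big).
\end{equation}
The first factor on the right has mean one.

To bound $D$, sort the $N(\tau)$ active pieces into $Md/\sigma$ bins, according to their label and to their position in steps of $\sigma$. At least $\sigma N^2/(2Md)-N/2$ pairs share a bin. With $S=\sum_jt_j=\int N\,d\tau\le k\beta$ we obtain
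\[
D\ge\frac{\sigma S^2}{2Md\beta}-\frac{k\beta}2 .
\]
For any $t_0>0$, Markov's inequality gives $\Prob(S<kt_0)\le(\E e^{1-t_1/t_0})^k$. Treating the events $S<kt_0$ and $S\ge kt_0$ separately, we arrive at
\begin{equation}
\E e^{-V}\le\big(\E e^{1-t_1/t_0}\big)^k+\exp\Big[\frac\beta{8\sigma^2}-\frac k8\Big(\frac{t_0^2}{Md\beta\sigma}-1\Big)\Big].
\end{equation}
By choosing first $t_0$ and then $\sigma$ small, we make both terms decay at any prescribed exponential rate in $k$. Together with Eq.~(\ref{CS}), this proves Eq.~(\ref{super}).

\section{The stochastic process and its regeneration}
\label{proc}

\subsection{Return to the empty state}

In addition to the wall state $\vac$, we introduce a free boundary state $*$, with $K_i(*,\cdot)=K_i(\cdot,*)=1$. Put $\theta=m_0e^{-\nu_0}$. Call $s$ \emph{good} if both $m_0\underline K(s,\vac)$ and $m_0\underline K(\vac,s)$ are at least $\varepsilon$. By Eq.~(\ref{props}) we can fix $\varepsilon\in(0,\theta]$ so small that
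\begin{equation}
m(\text{not good})\le\theta^2/4 .
\label{good}
\end{equation}
The states $\vac$ and $*$ are good. We set $\eta=\varepsilon^2/2$.

Consider the cells $i+1,\dots,n$, with a right boundary state $s_{n+1}\in\{\vac,*\}$, and define
\begin{equation}
h_i(s_i)=\int\prod_{j=i+1}^nm(ds_j)\prod_{j=i}^nK_j(s_j,s_{j+1}),\qquad F_i=h_i(*).
\end{equation}
By Eq.~(\ref{ZK}), the states form a Markov chain with the transition law
\begin{equation}
\Prob(s_{i+1}\in ds'\,|\,s_i=s)=K_i(s,s')\,\frac{h_{i+1}(s')}{h_i(s)}\,m(ds').
\label{chain}
\end{equation}
Given the states, the contents of the links are independent and have the weights (\ref{T}). Since $K_j\le1$, we have $h_i(s)\le F_i\le F_{i+1}$.

We first show that a wall costs only a bounded factor,
\begin{equation}
h_i(\vac)\ge\tfrac12\,\varepsilon F_i .
\label{wall}
\end{equation}
Let $R_j=\int_{\rm good}m(ds)\,h_j(s)$ for $j\le n$, and let $R_{n+1}=1$. Splitting $F_i$ according to the first index $j>i$ with a good state gives
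\[
F_i\le\sum_{j=i+1}^{n+1}(\theta^2/4)^{j-i-1}R_j .
\]
On the other hand, leaving the cells between $i$ and $j$ empty shows that $h_i(\vac)\ge\varepsilon\,\theta^{j-i-1}R_j$ for every $j$. Since $\sum_{t\ge0}(\theta/4)^t<2$, Eq.~(\ref{wall}) follows. The properties (\ref{props}) are symmetric between left and right, so the mirror images of this and the following bounds hold as well.

Now let $s$ be good and $1\le t\le n-i$. Leaving $t$ cells empty gives $h_i(s)\ge\varepsilon\theta^{t-1}h_{i+t}(\vac)\ge\eta\theta^tF_{i+t}$. Inserting these bounds into Eq.~(\ref{chain}), we obtain
\begin{align}
\Prob(s_{i+1}=\vac\,|\,s_i=s)&\ge\eta,\label{hit}\\
\Prob(ds_{i+1}\cdots ds_{i+t}\,|\,s_i=s)&\le\eta^{-1}\theta^{-t}\,m(ds_{i+1})\cdots m(ds_{i+t}).\label{dens}
\end{align}

Take two independent chains that start from good states at index $i$ and contain at least $r$ further cells. Their right ends may differ. We claim that there is a $\gamma>0$, depending only on $\eta$, such that
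\begin{equation}
\Prob(\text{no cell among }i+1,\dots,i+r\text{ is empty in both chains})\le3\eta^{-2}e^{-\gamma r}.
\label{pair}
\end{equation}

For the proof, declare both chains empty beyond $i+r$, which does not change this event. Starting from an index at which both states are good, let $t_{\rm w}$ be the distance to the next such index. Equations~(\ref{good}) and (\ref{dens}) give
\[
\Prob(t_{\rm w}>t)\le\eta^{-2}\theta^{-2t}(\theta^2/2)^t=\eta^{-2}2^{-t},
\]
and hence $\E(3/2)^{t_{\rm w}}\le1+2\eta^{-2}$. Define $\gamma$ by $(1+2\eta^{-2})^{\gamma/\ln(3/2)}=1+\eta^2/2$. Jensen's inequality gives $\E e^{\gamma t_{\rm w}}\le1+\eta^2/2$.

By Eq.~(\ref{hit}), the wait ends at a common empty cell with probability at least $\eta^2$. The other outcomes therefore contribute at most $1-\eta^2/2$ to $\E e^{\gamma t_{\rm w}}$. Summing over the number of unsuccessful waits, we find for the first common empty cell $j_*$
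\[
\E e^{\gamma(j_*-i)}\le(1+\eta^2/2)\sum_{p\ge0}(1-\eta^2/2)^p\le3\eta^{-2}.
\]
This proves Eq.~(\ref{pair}).

In particular, the distance to the next empty cell of a single chain has an exponential tail. At an empty cell, Eq.~(\ref{ZK}) factorizes into two independent boxes. This completes the proof of statement (A). We call the stretch of cells and links up to and including the next empty cell an \emph{excursion}; the wall counts as an empty cell.

\subsection{The homogeneous gas}

For $U_a=0$ the kernel $K$ does not depend on $i$. It is bounded, so it defines a Hilbert-Schmidt operator on $L^2(m)$. Its square has the kernel $K^2(s,s')\ge m_0K(s,\vac)K(\vac,s')$, which is positive almost everywhere.

By Jentzsch's theorem~\cite{Schaefer}, a compact integral operator with such a kernel has a simple positive eigenvalue that exceeds all others in modulus, with positive left and right eigenfunctions. We apply this to $K^2$. Since $K$ maps these eigenfunctions to positive multiples of themselves, we get $K\Psi=\Lambda\Psi$ and $\Phi K=\Lambda\Phi$, with $\Lambda$ simple and dominant.

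Normalize $\int\Phi\Psi\,dm=1$. Because $K$ is bounded, $\Lambda^{-t}K^t(s,s')$ converges uniformly to $\Psi(s)\Phi(s')$. Far from the walls, the chain (\ref{chain}) thus becomes the stationary process
\begin{equation}
\Prob(s_i\in ds)=\Phi(s)\Psi(s)\,m(ds),\qquad
\Prob(s_{i+1}\in ds'\,|\,s_i=s)=\frac{K(s,s')\Psi(s')}{\Lambda\Psi(s)}\,m(ds').
\label{doob}
\end{equation}
By Eq.~(\ref{ZK}), the pressure is $[\nu_0+\ln({\cal N}\Lambda)]/(\beta d)$.

Equation~(\ref{doob}) is the exact quantum counterpart of the process of Ref.~\cite{BMS}, whose stationary law is the square of a ground state and whose drift is proportional to its logarithmic derivative. Here, however, $\Psi$ is a functional of paths and would be hard to compute. The next Section avoids it.

\section{Sampling without the ground state}
\label{samp}

We use the following result of Huber~\cite{Huber}, known as a linear Bernoulli factory. Suppose that a coin has an unknown success probability $p$, and that $Cp\le1-\delta_0$ for known $C>1$ and $\delta_0\in(0,1/2]$. Then a coin with success probability exactly $Cp$ can be simulated, using on average at most $9.5\,C/\delta_0$ tosses of the first coin. For $C\le1$ the task is trivial.

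\subsection{Single cells, links and short blocks}

\emph{Drawing a cell from $m$.} By Eq.~(\ref{super}) we can fix $k$ with $x=B^kI_k\le1/2$. Drawing $k$ pieces from $q/|q|$ and accepting them with probability $e^{-V}$ is a coin with success probability $I_k/|q|^k$. The factory turns it into a coin with success probability $x$.

Toss this coin until it first fails, and let $j$ be the number of successes. Generate $j$ independent accepted groups of $k$ pieces. Add $t$ free pieces, where $t\in\{0,\dots,k-1\}$ has probability proportional to $(B|q|)^t$. Finally add a Poisson collection of cell loops with intensity $\nu_{\rm c}$.

For $N=jk+t$ pieces, this proposal has a law proportional to $B^Nq^{\otimes N}e^{-V_{\rm gr}}\,\Exp\,\nu_{\rm c}$, where $V_{\rm gr}$ is the interaction within the groups. Accept it with probability
\begin{equation}
1_{\rm balanced}\;\frac{N_-!\,N_+!}{N!}\;e^{-(V-V_{\rm gr})}.
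\end{equation}
The accepted state has the law (\ref{m}). The acceptance rate is positive and the size of the proposal has an exponential tail, so the mean cost is finite.

\emph{Testing a link.} Given $s$ and $s'$, the test fails if the numbers of exits into the link and entries from it differ. Otherwise let $N$ be their common value. Draw a uniform bijection ${\cal P}$, the link pieces from the normalized measures ${\sf G}$, and a Poisson collection of link loops. The test succeeds with probability
\begin{equation}
\frac{N!\,\prod_jG_j}{w(N_+(s))\,w(N_-(s'))}\;e^{-{\cal U}(s')-V(\Gamma)-{\cal U}(\Gamma)-V(\Gamma;s\cup s')}\le1,
\label{test}
\end{equation}
where $G_j$ are the weights (\ref{G}) of the chosen connections. It fails at once if one of these weights vanishes. By Eqs.~(\ref{T}) and (\ref{K}), the overall success probability is $K_i(s,s')$. On success, $\Gamma$ has the correct conditional law.

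\emph{Drawing a block.} A block of at most $r$ cells with boundary states in $\{\vac,*\}$ is obtained by drawing its cells and testing its links until all tests succeed. Each attempt succeeds with probability at least $\theta^{r+1}$. We use this only for a fixed $r$, chosen below.

\subsection{Excursions}

We define a routine ${\sf E}(i,b)$, for $b\in\{\vac,*\}$. It returns the first excursion of the chain on the cells $i+1,\dots,n$, with left state $b$ and a wall on the right. If $n\le i+r$, it draws the whole block directly.

For $n>i+r$, consider first the following rejection scheme. Draw a block $X$ on the cells $i+1,\dots,i+r$, with left state $b$ and a free right end. Draw a \emph{continuation} from ${\sf E}(i+r,*)$ and test the link between the two. Repeat until a test succeeds. This scheme is exact, but it makes more than one recursive call on average. We will skip almost all of these calls.

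By Eq.~(\ref{hit}), the continuation is trivial, meaning a single empty cell, with a probability $p_0\ge\eta$. Its law is therefore a mixture of the trivial continuation, with the known weight $\eta/2$, and a \emph{residual} law.

Under the residual law, the continuation is non-trivial with probability $(1-p_0)/(1-\eta/2)\le1-\eta/2$. The factory produces this coin from calls of ${\sf E}(i+r,*)$. If the coin succeeds, we make fresh calls until a non-trivial continuation appears. This adds $(1-\eta/2)^{-1}$ calls on average. One residual continuation thus costs on average fewer than $30/\eta$ calls.

The routine ${\sf E}(i,b)$ consists of four steps.
\begin{enumerate}
\item Draw a reference block $Y$ with the same law as $X$.
\item Draw independent blocks $X_1,X_2,\dots$ with this law, and mark each with probability $\eta/2$. Give every marked block the trivial continuation and test the link. Stop at the first marked block $X_{j_0}$ whose test succeeds.
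\item If each of $X_1,\dots,X_{j_0}$ has an empty cell in common with $Y$, return the first excursion of $Y$.
\item Otherwise, give the unmarked blocks independent residual continuations and test their links. Let $\Omega$ be the first block in the sequence whose test succeeded, joined to its continuation. Return the first excursion of $Y$ if $\Omega$ and $Y$ have a common empty cell, and that of $\Omega$ if they do not.
\end{enumerate}

\emph{The output is exact.} We argue by induction on $n-i$. Whenever step 3 returns, step 4 would have given the same answer. We may therefore analyze the routine as if step 4 were always carried out. Then $\Omega$ is the outcome of the rejection scheme above. It is an initial part of an exact sample of the chain, and it is independent of $Y$.

If $Y$ and $\Omega$ have a common empty cell, exchange their contents to the left of the first such cell. Otherwise leave them unchanged. This map is an involution. It preserves the joint law, because it only permutes factors $m$ and $K_j$ between the two weights. The routine returns the first excursion of $\Omega$ after the exchange, which therefore has the required law.

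\emph{The mean cost is bounded.} By the mirror image of Eq.~(\ref{wall}), a marked block passes its test with probability at least $\varepsilon/2\ge\eta$. Thus $j_0$ is geometric with parameter at least $\eta^2/2$, so that $\E j_0\le2\eta^{-2}$ and $\E j_0^2\le8\eta^{-4}$. The event $j_0\ge j$ is independent of $X_j$ and $Y$. Equation~(\ref{pair}) and a union bound then give
\begin{equation}
\Prob(\text{step 4 is reached})\le6\eta^{-4}e^{-\gamma r}.
\end{equation}
By the Cauchy-Schwarz inequality, the mean number of direct recursive calls is at most
\begin{equation}
\frac{30}\eta\,\big(8\eta^{-4}\big)^{1/2}\big(6\eta^{-4}e^{-\gamma r}\big)^{1/2}\le210\,\eta^{-5}e^{-\gamma r/2}.
\label{calls}
\end{equation}
We fix $r$ so that this is at most $1/2$. The mean number of calls at depth $t$ is then at most $2^{-t}$. The whole recursion therefore draws a bounded mean number of cells, whatever the value of $n$.

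Each drawn cell takes part in at most one link test on each side. The mean cost of a test is at most a constant times one plus the squared sizes of its two states, and the squared size has a finite mean under $m$. The cell draws are independent and identically distributed, and the decision to make another draw depends only on the past. Wald's identity then bounds the total mean cost by a constant.

To sample the box, we call ${\sf E}(0,\vac)$, and then ${\sf E}(i,\vac)$ at each new empty cell $i$. This takes at most $n+1$ calls, so the mean cost is $O(L)$.

We can also start in the bulk. Call ${\sf E}(i,*)$ and its mirror image for the cells $i,i-1,\dots$, and test the link between the two outputs. Repeat until the test succeeds, which happens with probability at least $\eta^2\theta$ per attempt. Then continue outwards with excursions on both sides.

A call does not depend on the position of a wall until its recursion reaches that wall, and it reaches depth $t$ with probability at most $2^{-t}$. The routine therefore also terminates almost surely on the infinite line, with the same cost bound. In a fixed window, its output agrees with that for a finite box up to a probability exponentially small in the distance to the walls. Hence the thermodynamic limit exists, and the routine samples it exactly. This proves statement (B).

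Apart from single-particle quantities, the algorithm uses only the three constants $k$, $\eta$ and $r$. They need not be known accurately. Any sufficiently large $k$ and any sufficiently small $\eta$ give exact samples, with $r$ chosen from Eq.~(\ref{calls}).

\subsection{Correlation functions}

Density correlations and counting statistics can be read off the samples. For a general operator (\ref{O}) we must add the open paths.

We cut an open path at its first arrival at a midpoint, and afterwards by the same rule as a loop. The part before the first cut is its \emph{head}, which acts as a cell piece with an exit but no entry. The last cell piece, complete or not, together with any incomplete link piece after it, is its \emph{tail}. The tail has an entry but no exit. An open path that contains no complete link piece is left uncut.

Let $\xi$ be the collection of heads, tails and uncut paths. Let $q_O(d\xi)$ be its free measure, including the sum over which end points are joined by uncut paths. Each element of $\xi$ consists of at most two stretches, each confined to an interval of length $d$. Long durations are therefore exponentially suppressed. At short times the singularity $t^{-1/2}$ of the heat kernel is integrable, and an uncut path lasts at least $\beta$. Hence $|q_O|<\infty$.

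All of $\xi$ lies within $2d$ of the points $x_j,y_j$. Choose a window of $n_{\rm w}$ consecutive cells that contains these neighborhoods, and assume that at least one cell separates it from each wall. The derivation of Eq.~(\ref{ZT}) now applies to ${\cal Z}_O$, with heads and tails included in the bijections ${\cal P}$. Summing over these bijections produces all pairings and durations of the open paths.

Cells outside the window are still balanced, because both ends of every open path lie inside it. For cells in the window we use the probability measure $\tilde m$, defined by Eq.~(\ref{m}) without the balance condition. It is sampled in the same way as $m$.

If $N_{\rm h}$ heads exit into a link, that link contains $N=N_++N_-+N_{\rm h}$ pieces. A trinomial coefficient of order $N$ is at most $3^N$, so
\begin{equation}
N!\,\bar G^N\le w(N_+)\,w(N_-)\,w(N_{\rm h}).
\end{equation}
Expression (\ref{test}) thus remains a probability if we divide it by $w(N_{\rm h})$ and include $V(\Gamma;\xi)$ in the action.

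One trial proceeds as follows. Draw the two states adjacent to the window from ${\sf E}(\cdot,*)$ and its mirror image. Draw the window states $s_{\rm w}$ from $\tilde m$, and $\xi$ from $q_O/|q_O|$. Test the $n_{\rm w}+1$ links of the window, and record
\begin{equation}
{\cal F}_O=|q_O|\;e^{-V(\xi)-{\cal U}(\xi)-V(\xi;s_{\rm w})}\;1_{\text{all tests succeed}}\prod_{\rm links}w(N_{\rm h}).
\end{equation}
Let ${\cal F}_1$ be the indicator of success in the same trial without $\xi$.

By construction, ${\cal Z}_O$ and ${\cal Z}$ are equal to $\E{\cal F}_O$ and $\E{\cal F}_1$ times a common factor. This factor consists of the weights of the two outer segments and the normalizations of the cells and links. Consequently
\begin{equation}
\langle\hat O\rangle=\frac{\E{\cal F}_O}{\E{\cal F}_1},\qquad
0\le{\cal F}_O\le|q_O|\,l!\,\max(1,B)^l,\qquad
\E{\cal F}_1\ge\eta^2\big[\tilde m(\{\vac\})\,e^{-\nu_0}\big]^{n_{\rm w}+1}.
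\label{ratio}
\end{equation}
The last bound counts only the trials in which all drawn states are empty.

Both bounds are independent of $L$, and so is the bound on the mean cost of a trial. Since the variables are bounded, Eq.~(\ref{ratio}) passes to the thermodynamic limit. By Chebyshev's inequality, $O(\delta^{-2})$ independent trials give $\langle\hat O\rangle$ to within $\delta$ at any fixed confidence level. This proves statement (C).

\section{Tunnel-coupled gases and discussion}
\label{disc}

The example of Ref.~\cite{BMS} consists of a right ($R$) and a left ($L$) waveguide, with $A_{RR}=A_{LL}=\mu$, $A_{RL}=J\ge0$, $g_{RR}=g_{LL}=g$ and $g_{RL}=0$. Any $d$ with $4(\mu+J)d^2<\pi^2$ is admissible. Expanding $f$ in the modes of the interval and summing the geometric series in Eq.~(\ref{G}) gives, for $0<\tau<\beta$,
\begin{equation}
G_{RR}(\tau)\pm G_{RL}(\tau)=\frac\pi{d^2}\sum_{j\ge0}(-1)^j(2j+1)\,\frac{e^{-\tau E_j^\pm}}{1-e^{-\beta E_j^\pm}},\qquad
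E_j^\pm=\frac{(2j+1)^2\pi^2}{2d^2}-\mu\mp J .
\end{equation}
Interference experiments probe products of the operators $\hat\psi_R^\dagger(z)\hat\psi_L(z)$ and their adjoints. At distinct points these products have the form (\ref{O}). Equation~(\ref{ratio}) gives their exact thermal averages for every $g>0$, however deep in the Tonks-Girardeau regime. Neither classical fields nor a sine-Gordon description enter.

Statements (A) and (B) also hold if we add a bounded non-negative pair potential of finite range $r_v$. Merge $p$ consecutive cells and the links between them into one large cell, with $(p-1)d\ge r_v$, and take $n$ to be a multiple of $p$. Each remaining link interacts only with itself and with its two large cells. We assign the mutual interaction of these two cells to the kernel, and likewise the external potential of the right one. The new measure $m$ is obtained by rejection from the old cell draws and link tests. The new kernel is still at most one, and its positivity is unaffected because the added action is finite. Thus Eq.~(\ref{props}) holds, and the arguments for (A) and (B) apply unchanged.

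Our bounds fix the dependence of the cost on $L$ and $\delta$, but we have not obtained useful numerical values for the prefactors. We expect them to be very large in a dense, cold gas, where grid points untouched by worldlines are rare. In the classical quasi-condensate regime, the It\={o} equation of Ref.~\cite{BMS} therefore remains the practical tool. We have not implemented the algorithm, and we have not analyzed the error of representing Brownian paths and their local times with finite precision.

\section{Conclusion}
\label{concl}

We have shown that the description of a thermal 1D Bose gas by a stochastic process along $z$ does not depend on the classical-field approximation. The full quantum problem has a bounded non-negative transfer matrix, and the resulting process regenerates with an exponential tail. Regeneration allows exact sampling at linear cost without solving an eigenvalue problem. It also gives correlation functions of any fixed order, in the thermodynamic limit, at the usual Monte Carlo rate.

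The construction requires thermal equilibrium at positive temperature, repulsive interactions of contact type with an optional part of finite range, and non-negative tunnel couplings. It does not require weak coupling, high temperature, integrability or homogeneity. Reducing the prefactors, and including attraction between components or frustrated tunneling, remain open problems.

\end{document}
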